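\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\pen}{pen}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of identifiability for mixtures of circular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an unknown density on the circle whose first four Fourier
coefficients are real and nonzero. Lacour and Pham Ngoc determined how far the
mixture $pf(x-\alpha)+(1-p)f(x-\beta)$ identifies $(p,\alpha,\beta)$ and $f$,
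and found the exceptional separations $\beta-\alpha=\pi$ and $\pm2\pi/3$. We
prove their theorem in about one page, without determinants and without
enumerating configurations. The difference of two competing random rotations
has a symmetric law with at most four atoms, and the theorem follows by
reflecting the lightest and the heaviest of them. As a complement, we give an
elementary proof of the oracle inequality for their adaptive estimator of $f$.
Each of the two statements needs one correction, which we justify.
\end{abstract}

\section{Introduction}

Directions or times of day that cluster around two values are naturally
described by two rotated copies of a single shape. This leads to a sample
$X_1,\dots,X_n$ on $\S^1=\R/2\pi\Z$ with density
\begin{equation}\label{model}
g(x)=p_0f(x-\alpha_0)+(1-p_0)f(x-\beta_0),
\end{equation}
where neither $\theta_0=(p_0,\alpha_0,\beta_0)$ nor the density $f$ is known.
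Equivalently, an observation is the sum of a variable with density $f$ and of
an independent angle $\varepsilon$ that takes the values $\alpha_0$ and
$\beta_0$ with probabilities $p_0$ and $1-p_0$.

\medskip

On the real line and for symmetric $f$, identifiability was proved by
\cite{BMV} and \cite{HWH}, and \cite{BV} estimated $\theta_0$ through a Fourier
contrast. The circular model is due to \cite{LPN}; we refer throughout to the
arXiv version of their paper. Their Theorem~1, on which their estimation results
rest, lists all the parameters that produce a given mixture. Its proof reduces
the question to four equations in the sines of four angles, factors a
$4\times4$ determinant by means of Chebyshev polynomials, and classifies the
ways in which the system can degenerate. It then examines the arrangements of
the angles: 24 when they are distinct, two tables and further cases when they
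are not. We are not aware of any other proof.

\medskip

The purpose of this note is to give a simpler proof of that theorem. We keep
the opening observation of \cite{LPN}, which says that if $\varepsilon$ and
$\varepsilon'$ are independent angles attached to two representations of $g$,
then the law of $\varepsilon'-\varepsilon$ has four real Fourier coefficients.
This law has at most four atoms, so it is symmetric. Reflecting its lightest
atom gives $\alpha'=\alpha \pmod\pi$, and reflecting its heaviest atom gives the
rest of the classification.

The idea of reading identifiability from the symmetry of
$\varepsilon'-\varepsilon$ belongs to \citet[Theorem~1]{HWH}, on the line. The
nonnegative polynomial that we use to obtain symmetry is the classical tool for
uniqueness in the trigonometric moment problem, which goes back to
\cite{Cara}. The injectivity of the mixing operator on $L^1$ appears in
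\citet[Section~3.1]{BMV}. What we add is the combination of these facts with an
ordering of the atoms by mass, which makes the case analysis unnecessary.

\medskip

We also revisit the oracle inequality of \citet[Theorem~7]{LPN}. Their proof
uses the inequalities of Talagrand and Rosenthal, together with a risk bound for
the estimator of $\theta_0$ drawn from the proof of its asymptotic normality. We
obtain the risk bound directly from the definition of the estimator, and replace
both inequalities by the fourth moment of a degenerate $U$-statistic. Such
statistics are a standard tool in density estimation, see for instance
\cite{Efro} or \cite{LMR}. None of our proofs relies on a result from the works
cited above.

Section~\ref{sec:id} states the identifiability theorem.
Sections~\ref{sec:par} and~\ref{sec:nonpar} contain the complements on the
estimation of $\theta_0$ and of $f$. All the proofs are in
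Section~\ref{sec:proofs}; that of the main theorem, in
Section~\ref{proof:id}, is independent of the others.

\section{Identifiability}\label{sec:id}

Angles are taken modulo $2\pi$, and densities that agree almost everywhere are
identified. We write $\phi_\alpha(x)=\phi(x-\alpha)$ and
$\phi^{\star l}=\frac1{2\pi}\int_{\S^1}\phi(x)e^{-ilx}dx$. A prime never denotes
a derivative, and $q=1-p$, $q'=1-p'$. The parameter sets are
\begin{align*}
\mathcal T&=\{(p,\alpha,\beta)\in(0,1/2)\times\S^1\times\S^1:\ \alpha\ne\beta\},\\
\mathcal F&=\{f\text{ density on }\S^1:\
f^{\star l}\in\R\setminus\{0\}\text{ for }l=1,2,3,4\}.
\end{align*}
For $\theta=(p,\alpha,\beta)$ we set $\theta+\pi=(p,\alpha+\pi,\beta+\pi)$ and
$M^l(\theta)=pe^{-il\alpha}+qe^{-il\beta}$.

Here is Theorem~1 of \cite{LPN}, with the density $f'$ made explicit in every
case.

\begin{theorem}\label{identifiability}
Let $\theta=(p,\alpha,\beta)$ and $\theta'=(p',\alpha',\beta')$ be in
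$\mathcal T$, let $f,f'\in\mathcal F$, and put $a=\beta-\alpha$. If
\begin{equation}\label{same}
pf_\alpha+qf_\beta=p'f'_{\alpha'}+q'f'_{\beta'},
\end{equation}
then one of the following holds.
\begin{enumerate}
\item $\theta'=\theta$ and $f'=f$.
\item $\theta'=\theta+\pi$ and $f'=f_\pi$.
\item $a=\pi$, and $(\alpha',\beta',f')$ equals $(\alpha,\beta,h)$ or
$(\beta,\alpha,h_\pi)$, where
\[
h=rf+(1-r)f_\pi,\qquad r=\frac{q'-p}{q'-p'}.
\]
\item $a=\pm2\pi/3$, $p'=(1-2p)/(2-3p)$, and $(\alpha',\beta',f')$ equals
$(\alpha,\beta\pm2\pi/3,h)$ or $(\alpha+\pi,\beta\mp\pi/3,h_\pi)$, where
\[
h=(2p-1)f+qf_{2\pi/3}+qf_{-2\pi/3},\qquad
h_\pi=(2p-1)f_\pi+qf_{\pi/3}+qf_{-\pi/3}.
\]
\end{enumerate}
\end{theorem}

Thus the model is identifiable up to a half-turn as soon as
$a\notin\{\pi,\pm2\pi/3\}$. The half-turn disappears if the angles are
restricted to $[0,\pi)$, or if the first Fourier coefficient of the density is
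required to be positive.

\begin{remark}
In case 4, the original statement describes $f'$ as a linear combination of
$f_{\pi/3},f_{-\pi/3},f_\pi$ for both values of $\alpha'$. When
$\alpha'=\alpha$, these functions have to be rotated by $\pi$, as above. Indeed
$h^{\star3}=f^{\star3}\neq0$, whereas a combination of
$f_{\pi/3},f_{-\pi/3},f_\pi$ with integral one has third coefficient
$-f^{\star3}$. This subcase does occur: $h^{\star l}$ is either $f^{\star l}$ or
$(3p-2)f^{\star l}$, so that $h\in\mathcal F$ whenever $f\in\mathcal F$ is
uniformly close enough to $1/(2\pi)$. All the other assertions of the original
theorem are contained in Theorem~\ref{identifiability}, under the same
hypotheses.
\end{remark}

For the next section we record what Steps 1 to 3 of the proof give when the
separation is not exceptional.

\begin{lemma}\label{contrast}
Let $\theta,\theta'\in\mathcal T$ with $\beta-\alpha\notin\{\pi,\pm2\pi/3\}$. If
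$M^l(\theta')\overline{M^l(\theta)}$ is real for $l=1,2,3,4$, then
$\theta'\in\{\theta,\theta+\pi\}$.
\end{lemma}

\section{Estimation for the parametric part}\label{sec:par}

Let $X_1,\dots,X_n$, $n\ge2$, be independent with density \eqref{model}. We work
in the setting that \cite{LPN} adopt for the estimation of $f$.

\begin{assumption}\label{hyp}
The density $f$ is in $\mathcal F$, and $\theta_0\in\Theta$, where for some
$P<1/2$ the set $\Theta$ is a compact subset of
\[
\{(p,\alpha,\beta)\in(0,P)\times[0,\pi)^2:\ \beta-\alpha\notin\{0,\pm2\pi/3\}\}.
\]
We put $m=\min_{1\le l\le4}|f^{\star l}|$, so that $0<m\le1/(2\pi)$.
\end{assumption}

With $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the Euclidean norm and inner
product, their estimator $\hat\theta_n$ is a (measurable) minimizer over
$\Theta$ of
\[
S_n(\theta)=\frac1{n(n-1)}\sum_{j\ne k}\langle Z_j(\theta),Z_k(\theta)\rangle,
\quad
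Z_k(\theta)=\frac1{2\pi}\Big(\Im\big(e^{ilX_k}M^l(\theta)\big)\Big)_{1\le|l|\le4}.
\]

\begin{proposition}\label{risk}
Under Assumption~\ref{hyp}, there is a constant $K$, depending only on $\Theta$,
such that
\[
\E\|\hat\theta_n-\theta_0\|^2\le\frac{K}{m^2n}.
\]
\end{proposition}

The proof is in Section~\ref{proof:risk}. The corresponding result of
\citet[Proposition~6]{LPN} assumes that the Hessian of
$\theta\mapsto\|\E Z_1(\theta)\|^2$ is invertible at $\theta_0$. Our proof shows
that this always holds under Assumption~\ref{hyp}.

\section{Nonparametric part}\label{sec:nonpar}

Since $g^{\star l}=M^l(\theta_0)f^{\star l}$ and $|M^l|\ge1-2P$ on $\Theta$, the
density $f$ is estimated by
\[
\hat f_L(x)=\sum_{|l|\le L}\widehat{f^{\star l}}e^{ilx},\qquad
\widehat{f^{\star l}}=\frac{\widehat{g^{\star l}}}{M^l(\hat\theta_n)},\qquad
\widehat{g^{\star l}}=\frac1{2\pi n}\sum_{k=1}^ne^{-ilX_k},
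\]
at the resolution level
\[
\widehat L\in\argmin_{L\in\mathcal L}
\Big\{\pen(L)-\sum_{|l|\le L}|\widehat{f^{\star l}}|^2\Big\},
\qquad\pen(L)=\lambda\frac{2L+1}n.
\]
Write $\|\phi\|_2^2=\sum_l|\phi^{\star l}|^2$, let $W(s,R)$ be the Sobolev ball
defined by $\sum_l(1+l^2)^s|\phi^{\star l}|^2\le R^2$, and let
$B_L=\sum_{|l|>L}|f^{\star l}|^2$ be the squared bias.

\begin{theorem}\label{oracle}
Suppose that Assumption~\ref{hyp} holds and that $f\in W(s,R)$ with $s\ge1$. Let
$c,\epsilon>0$, let $\mathcal L$ be a nonempty subset of
$\{0,\dots,\lfloor cn\rfloor\}$, and let
$\lambda\ge(3/\pi^2)(1+\epsilon^{-1})(1-2P)^{-2}$. Then
\[
\E\|\hat f_{\widehat L}-f\|_2^2\le
(1+\epsilon)\min_{L\in\mathcal L}\{B_L+2\pen(L)\}+\frac{CR^2}{m^2n},
\]
where $C$ depends only on $\Theta,P,c,\epsilon$. If
$\mathcal L=\{0,\dots,\lfloor cn^{1/(2s_0+1)}\rfloor\}$ with $1\le s_0\le s$,
the risk is $O(R^2n^{-2s/(2s+1)})$, uniformly over $\theta_0\in\Theta$ and over
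the densities $f\in\mathcal F\cap W(s,R)$ for which $m$ exceeds a fixed positive
number.
\end{theorem}

As $B_L\le\|\hat f_L-f\|_2^2$, the leading term is at most that of
\citet[Theorem~7]{LPN}, namely
$(1+2\epsilon)\E\min_{L\in\mathcal L}\{\|\hat f_L-f\|_2^2+2\pen(L)\}$, and the
threshold on $\lambda$ is the same. Their remainder is stated with a constant
that involves neither $m$ nor the shape of $\Theta$, and their rate is stated
uniformly in $m$. We do not obtain this, and the next remark shows that it
cannot hold.

\begin{remark}
Take $\mathcal L$ as in the second part of the theorem and
$\Theta=\{\theta^+,\theta^-\}$, with $\theta^+=(p,0,2\pi/5)$ and
$\theta^-=(p,\pi/5,3\pi/5)$. Set
\[
w(x)=\frac{\cos5x}{4\pi},\qquad
f^\pm(x)=\frac1{2\pi}\pm w(x)+\frac1{n^2}\sum_{l=1}^4\cos lx .
\]
For large $n$, the $f^\pm$ lie in $\mathcal F$ and in a fixed ball $W(s,R)$. The
two mixtures given by $(\theta^\pm,f^\pm)$ are both $1/(2\pi)+w+O(n^{-2})$, so
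the laws of the two samples are $O(1/n)$ apart in total variation. Under either
law, $|\widehat{f^{\star5}}|\ge|\widehat{g^{\star5}}|=w^{\star5}+o_\P(1)$. Hence
$\widehat L\ge5$ with probability tending to one, and
\[
\|\hat f_{\widehat L}-f^+\|_2^2+\|\hat f_{\widehat L}-f^-\|_2^2
=2\Big\|\hat f_{\widehat L}-\frac{f^++f^-}2\Big\|_2^2+2\|w\|_2^2
\ge4\|w\|_2^2-o_\P(1).
\]
Truncating both losses at $4\|w\|_2^2$ and taking expectations, we find that one
of the two risks is at least $2\|w\|_2^2-o(1)$. On the other hand
$\|\hat f_0-f^\pm\|_2^2=\|w\|_2^2+o(1)$. So the rate is not uniform in $m$, and
for $\epsilon<1/2$ neither is the oracle inequality in its original form.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{identifiability} (identifiability)}
\label{proof:id}

By \eqref{same}, $f^{\star l}M^l(\theta)=(f')^{\star l}M^l(\theta')$.
Multiplying by $\overline{M^l(\theta)}/(f')^{\star l}$, we get
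\begin{equation}\label{real}
M^l(\theta')\overline{M^l(\theta)}\in\R,\qquad l=1,2,3,4.
\end{equation}
This product is $\E e^{-ilD}$, where $D=\varepsilon'-\varepsilon$ is the random
angle with the following values, not necessarily distinct, and weights:
\[
\begin{array}{c|cccc}
\text{value}&u=\alpha'-\alpha&x=\alpha'-\beta&y=\beta'-\alpha&v=\beta'-\beta\\
\hline
\text{weight}&pp'&qp'&pq'&qq'
\end{array}
\]
The weights of $x$ and $y$ lie strictly between those of $u$ and $v$. Moreover
$u+v=x+y$, and $\{u,v\}\cap\{x,y\}=\emptyset$ because $\alpha\ne\beta$ and
$\alpha'\ne\beta'$.

\medskip
\noindent\textbf{Step 1}- \emph{The law of $D$ is symmetric.}
By \eqref{real}, $\E T(-D)=\E T(D)$ for every trigonometric polynomial $T$ of
degree at most $4$. Let $A=\{u,x,y,v\}$ be the set of atoms of $D$, and take
\[
T(t)=\prod_{z\in A}\big(1-\cos(t-z)\big).
\]
This function is zero on $A$ and positive elsewhere, so $-D\in A$ almost surely.
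The same product with the factor of index $z$ omitted then gives
$\P(-D=z)=\P(D=z)$. In other words, the reflection $-z$ of an atom $z$ is an
atom of the same mass.

\medskip
\noindent\textbf{Step 2}- \emph{The lightest weight.}
No other atom has the same mass as $u$. Indeed, if $u\ne v$ then $u$ is the
unique lightest atom, and if $u=v$ its mass is
$pp'+qq'=\frac12+\frac12(q-p)(q'-p')>\frac12$. Hence $-u=u$, that is,
$u\in\{0,\pi\}$.

Replacing $(\theta',f')$ by $(\theta'+\pi,f'_\pi)$ adds $\pi$ to $u$ and
preserves \eqref{same} and \eqref{real}. It exchanges cases 1 and 2 of the
theorem, as well as the two alternatives within case 3 and within case 4. We may
therefore assume that $u=0$. Then $\alpha'=\alpha$, $x=-a\neq0$, $y\neq0$ and
$v=x+y$.

\medskip
\noindent\textbf{Step 3}- \emph{The heaviest weight.}
Suppose that $v=0$, so that $\beta'=\beta$ and $y=-x$. If $x=\pi$, we have the
parameters of case 3. Otherwise $x$ and $y$ are distinct atoms of equal mass, so
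$qp'=pq'$. This means $p'=p$, and we have the parameters of case 1.

Suppose that $v\ne0$. Then $x$ and $y$ are not both $\pi$; choose
$t\in\{x,y\}$ with $t\ne\pi$. The atom $-t$ is not $0$, and it is neither $x$
nor $y$, because $2t\ne0$ and $x+y\ne0$. So $-t=v$, and $t$ has the mass $qq'$
of $v$. Neither $qp'$ nor $pq'$ alone is that large, hence
\[
x=y=t\qquad\text{and}\qquad qp'+pq'=qq'.
\]
Now $-t=v=2t$ gives $a=-t=\pm2\pi/3$ and $\beta'=\beta+v=\beta+a$, while the
relation between the weights gives $p'=(1-2p)/(2-3p)$. These are the parameters
of case 4. So far only \eqref{real} has been used, which proves
Lemma~\ref{contrast}.

\medskip
\noindent\textbf{Step 4}- \emph{The density.}
After a rotation by $-\alpha$, equation \eqref{same} says that $f'$ is a
solution $h$ of
\[
p'h+q'h_y=pf+qf_a .
\]
There is at most one integrable solution, since $p'\phi=-q'\phi_y$ forces
$p'\int|\phi|=q'\int|\phi|$ and thus $\phi=0$. It remains to check that the
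announced function is a solution. In case 1, $y=a$ and $h=f$ is one. In case 3,
$y=a=\pi$ and $h=rf+(1-r)f_\pi$ is one, because $p'r+q'(1-r)=p$. In case 4,
$y=-a$ and $h=qH-(2-3p)f$, where $H=f+f_a+f_{-a}$ is invariant under rotation by
$a$. As $(2-3p)p'=q-p$ and $(2-3p)q'=q$,
\[
p'h+q'h_{-a}=qH-(q-p)f-qf_{-a}=pf+qf_a .
\]
The theorem is proved. \qed

\subsection{Proof of Proposition~\ref{risk} (parametric risk)}\label{proof:risk}

Let $\Phi(\theta',\theta)=
\big(\Im(M^l(\theta')\overline{M^l(\theta)})\big)_{1\le l\le4}$. This function is
smooth on $\R^3\times\R^3$ and vanishes when $\theta'=\theta$.

\medskip
\noindent\textbf{Step 1}- \emph{There is $c_\Theta>0$ such that
$\|\Phi(\theta',\theta)\|\ge c_\Theta\|\theta'-\theta\|$ on $\Theta^2$.}
The differential of $\Phi(\cdot,\theta)$ at $\theta\in\Theta$ sends $d\in\R^3$
to the vector with coordinates
\[
d_1\sin(la)-(p^2d_2+q^2d_3)\,l-pq(d_2+d_3)\,l\cos(la),
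\]
where $0<|a|=|\beta-\alpha|<\pi$. The matrix with rows
$(\sin(la),\,l,\,l\cos(la))$, $l=1,2,3$, has determinant
$8(1-\cos a)^2\sin^3a\ne0$. Since $p\ne q$, the differential is injective.

If the claim failed, there would be pairs $\theta_j'\ne\theta_j$ in $\Theta$
with $\|\Phi(\theta_j',\theta_j)\|=o(\|\theta_j'-\theta_j\|)$. Along a
subsequence, $\theta_j$, $\theta'_j$ and
$(\theta_j'-\theta_j)/\|\theta_j'-\theta_j\|$ converge. The first two limits
coincide by Lemma~\ref{contrast}, the angles being in $[0,\pi)$. By Taylor's
formula, the third is a unit vector in the kernel of the differential, a
contradiction.

\medskip
\noindent\textbf{Step 2}- \emph{The risk bound.}
Put $\bar Z=n^{-1}\sum_kZ_k$ and $J=\E Z_1$. The coordinate of index $l$ of
$J(\theta)$ is $f^{\star l}\,\Im(M^l(\theta)\overline{M^l(\theta_0)})$, so
$J(\theta_0)=0$ and $\|J(\theta)\|\ge mc_\Theta\|\theta-\theta_0\|$ on $\Theta$.
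Since $|M^l|\le1$, we have for all $\theta\in\Theta$
\[
\|\bar Z(\theta)-J(\theta)\|^2\le
\Delta^2:=\sum_{1\le|l|\le4}|\widehat{g^{\star l}}-g^{\star l}|^2,
\qquad\text{and}\qquad\E\Delta^2\le\frac1n .
\]
Next, $\|Z_k\|^2\le8/(4\pi^2)\le1/2$, so that on $\Theta$
\[
\|\bar Z\|^2-S_n=\frac1{n-1}\Big(\frac1n\sum_k\|Z_k\|^2-\|\bar Z\|^2\Big)
\in\Big[0,\frac1n\Big].
\]
The inequality $S_n(\hat\theta_n)\le S_n(\theta_0)$ therefore gives
$\|\bar Z(\hat\theta_n)\|^2\le\Delta^2+1/n$, whence
\[
mc_\Theta\|\hat\theta_n-\theta_0\|\le\|J(\hat\theta_n)\|\le2\Delta+n^{-1/2}.
\]
The proposition follows with $K=9/c_\Theta^2$. \qed

\subsection{Proof of Theorem~\ref{oracle} (nonparametric estimation)}

Set $\kappa=2(1+\epsilon^{-1})$ and
\[
V_L=\sum_{|l|\le L}|\widehat{f^{\star l}}-f^{\star l}|^2,\qquad
\Xi=\max_{L\in\mathcal L}\big(\kappa V_L-\pen(L)\big)_+ ,
\]
so that $\|\hat f_L-f\|_2^2=B_L+V_L$. We use repeatedly
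$|z+z'|^2\le(1+\eta)|z|^2+(1+\eta^{-1})|z'|^2$, with $\eta=\epsilon$ in Step 1
and $\eta=1/2$ afterwards.

\medskip
\noindent\textbf{Step 1}- \emph{For every $L\in\mathcal L$,}
\begin{equation}\label{determ}
B_{\widehat L}+V_{\widehat L}\le(1+\epsilon)\big(B_L+2\pen(L)\big)+\Xi .
\end{equation}
If $\widehat L\ge L$, the definition of $\widehat L$ gives
\begin{align*}
\kappa V_{\widehat L}-\Xi\le\pen(\widehat L)
&\le\pen(L)+\sum_{L<|l|\le\widehat L}|\widehat{f^{\star l}}|^2\\
&\le\pen(L)+(1+\epsilon)(B_L-B_{\widehat L})+\frac\kappa2V_{\widehat L},
\end{align*}
and \eqref{determ} follows because $\kappa/2\ge1$. If $\widehat L<L$, it gives
$\sum_{\widehat L<|l|\le L}|\widehat{f^{\star l}}|^2\le\pen(L)$, so
\[
B_{\widehat L}-B_L\le(1+\epsilon)\pen(L)+\frac\kappa2(V_L-V_{\widehat L}),
\]
and \eqref{determ} follows because $\kappa V_L\le\pen(L)+\Xi$.

\medskip
\noindent\textbf{Step 2}- \emph{Control of $\Xi$.} We have
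\[
M^l(\hat\theta_n)\big(\widehat{f^{\star l}}-f^{\star l}\big)
=\big(\widehat{g^{\star l}}-g^{\star l}\big)
+f^{\star l}\big(M^l(\theta_0)-M^l(\hat\theta_n)\big)
\]
and $|M^l(\theta_0)-M^l(\hat\theta_n)|^2\le6l^2\|\hat\theta_n-\theta_0\|^2$. With
$Q_L=4\pi^2n\sum_{|l|\le L}|\widehat{g^{\star l}}-g^{\star l}|^2$, this yields
\[
(1-2P)^2V_L\le\frac{3Q_L}{8\pi^2n}+18R^2\|\hat\theta_n-\theta_0\|^2 .
\]
The condition on $\lambda$ implies $(1-2P)^2\pen(L)\ge3\kappa L/(\pi^2n)$. Hence
\[
\frac{(1-2P)^2}\kappa\,\Xi\le\frac3{8\pi^2n}\max_{L\le cn}(Q_L-8L)_+
+18R^2\|\hat\theta_n-\theta_0\|^2 .
\]
Proposition~\ref{risk} and Lemma~\ref{moment} below give
$\E\,\Xi\le CR^2/(m^2n)$, which proves the oracle inequality. For the rate, take
$L=\lfloor cn^{1/(2s+1)}\rfloor\in\mathcal L$, and use
$B_L\le R^2(L+1)^{-2s}$ and $R\ge f^{\star0}=1/(2\pi)$. \qed

\begin{lemma}\label{moment}
If $f\in W(1,R)$, then $\E\max_{L\le cn}(Q_L-8L)_+\le CR^2$, where $C$ depends
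only on $c$.
\end{lemma}

\begin{proof}
The letter $C$ stands for constants that depend only on $c$. Let
$\varphi_l=\E e^{-ilX_1}$ and $G=\sum_l|\varphi_l|^2$. By the Cauchy--Schwarz
inequality,
\[
1\le G\le\sum_l|\varphi_l|\le2\pi\sum_l|f^{\star l}|\le CR .
\]
For an integer $1\le N\le2cn$, put
\[
\xi_k=(e^{-ilX_k}-\varphi_l)_{1\le|l|\le N},\qquad
h_{jk}=\sum_{1\le|l|\le N}\xi_{j,l}\overline{\xi_{k,l}},\qquad
U_N=\frac1n\sum_{j\ne k}h_{jk}.
\]
Since $\|\xi_k\|^2\le(\sqrt{2N}+\sqrt G)^2\le3N+3G$, we have
\[
Q_N-4N=\frac1n\sum_k\|\xi_k\|^2+U_N-4N\le3G+(U_N-N)_+\le3G+\frac{U_N^4}{N^3}.
\]

For $j\neq k$, the variable $h_{jk}=h_{kj}$ is real and bounded by $8N$. It is
obtained by centering $\sum_{1\le|l|\le N}e^{-il(X_j-X_k)}$ in each of its two
variables. Each centering is an orthogonal projection, so
\[
\E h_{12}^2\le\sum_{1\le|l|,|l'|\le N}|\varphi_{l-l'}|^2\le2NG,
\qquad\E h_{12}^4\le128N^3G .
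\]
Expand $(nU_N)^4$ into products of four factors $h_{jk}$. A product in which
some index occurs only once has mean zero. Among the others, $O(n^3)$ involve at
most three indices, and each has mean at most $\E h_{12}^4$ by H\"older's
inequality. The remaining $O(n^4)$ involve four indices, twice each. Up to
relabelling they are $(h_{12}h_{34})^2$ or $(h_{12}h_{34})(h_{23}h_{41})$, with
mean at most $(\E h_{12}^2)^2$ by the Cauchy--Schwarz inequality. Thus
\[
\E U_N^4\le C\big(N^3G/n+N^2G^2\big)\le CN^2G^2 .
\]

Finally $Q_0=0$, and if $1\le L\le cn$, the power of two $N$ with $L\le N<2L$
satisfies $Q_L-8L\le Q_N-4N$. Therefore
\[
\E\max_{L\le cn}(Q_L-8L)_+\le3G+CG^2\sum_{j\ge0}2^{-j}\le CR^2.\qedhere
\]
\end{proof}

\end{document}
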